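# Long-time response of statistical averages of a Lorenz-like flow to small stochastic perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading order response of a deterministic flow to white noise of amplitude $\varepsilon$ is given by a known formula, whose error is $o(\varepsilon^2)$ at each fixed time. We prove that, for exponentially mixing singular hyperbolic attractors and mildly nondegenerate noise, the response has an expansion in powers of $\varepsilon^2$ which holds uniformly up to times $e^{c/\varepsilon^2}$. The remainder is $O(\varepsilon^\theta)$ for every $\theta$ below a ratio of eigenvalues at the equilibria. For arbitrary noise, the remainder grows at most polynomially in time. For the classical Lorenz 63 system, with noise in the first variable alone, this justifies both the $\varepsilon^2$ and the $\varepsilon^4$ terms, with a uniform error $O(\varepsilon^{4.43})$.

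## 1. Introduction

Response theory expresses the change of statistical averages under a weak forcing through the statistics of the unforced system. For white noise forcing of a deterministic flow, leading order formulas were derived by Lucarini [18] and, for Itô noise, by Abramov [1]; see [21] for a comparison. The derivation in [1] concerns a fixed response time, and the formula contains the exponentially growing tangent map.

Long times have been treated rigorously under uniform hyperbolicity or a similar assumption. This includes deterministic perturbations of hyperbolic flows [10, 20], certain diffusive perturbations of Anosov flows [11, 12], and time-dependent perturbations of maps with uniform loss of memory [13]. These results do not cover attractors that contain an equilibrium, such as the Lorenz attractor. For random perturbations of such flows, the results known to us give convergence as the noise vanishes, with neither a rate nor a response formula [14, 15, 19].

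In this work we prove the formula of [1] and its higher order corrections for such attractors, uniformly over exponentially long times. The noise may be multiplicative, degenerate and modulated in time. We begin with the setting and the statement.

### 1.1. The unperturbed dynamics

Let $\phi_t$ be the flow of a vector field $f$ on $\mathbb R^N$. We take $f$, as well as the matrix $H$ and the observable $A$ below, to be smooth and compactly supported. Section 6 reduces the Lorenz equations to this case.

Let $\Lambda=\bigcap_{t\ge0}\phi_tU$, where $U$ is bounded and open, and $\phi_t\overline U\subset U$ for $t>0$. Such a $U$ can be chosen arbitrarily close to $\Lambda$. We make two assumptions.

**(H)** There is a continuous invariant splitting $E^s\oplus E^{cu}$ over $\Lambda$, with $\dim E^{cu}=2$. The bundle $E^s$ is uniformly contracted and dominated by $E^{cu}$, and area in $E^{cu}$ is uniformly expanded. At each equilibrium $O\in\Lambda$, the eigenvalues on $E^{cu}$ are $\alpha_O>0>-\beta_O$.

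**(M)** There is an invariant probability measure $\mu$ on $\Lambda$ such that, for all $B\in C^1$ and all $\Psi\in C^3$ supported in $U$,
$$\Big|\int (B\circ\phi_t)\,\Psi\,dx-\mu(B)\int\Psi\,dx\Big|\le Ce^{-ct}\|B\|_{C^1}\|\Psi\|_{C^3}.$$

Assumption (H) is singular hyperbolicity. Estimates of the form (M) are proved for an open class of such systems in [8], and we verify (M) for the Lorenz equations in Section 6. We set
$$\kappa=\min_O\alpha_O/\beta_O,$$
with $\kappa=\infty$ if there are no equilibria. Area expansion implies $\kappa>1$.

### 1.2. The average response and its formal expansion

Consider the Itô equation
$$dX_t=f(X_t)\,dt+\varepsilon\eta(t)H(X_t)\,dW_t,\tag{1.1}$$
where $\eta$ is measurable and $|\eta|\le1$. For $X_0$ distributed according to $\mu$, the response is
$$\delta\langle A\rangle(t)=\mathbb EA(X_t)-\mu(A).$$

Write $S_tA=A\circ\phi_t$ and $\mathcal L=\frac12HH^T:D^2$. Itô's formula gives
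$$\mathbb EA(X_t)=\mathbb ES_tA(X_0)+\varepsilon^2\int_0^t\eta^2(s)\,\mathbb E(\mathcal LS_{t-s}A)(X_s)\,ds.$$
By iteration, for fixed $t$ and an initial law $\nu$, the Taylor series of $\mathbb EA(X_t)$ is even in $\varepsilon$. The coefficient of $\varepsilon^{2j}$ is
$$\int_{0<s_1<\dots<s_j<t}\nu\big(S_{s_1}\mathcal LS_{s_2-s_1}\cdots\mathcal LS_{t-s_j}A\big)\prod_i\eta^2(s_i)\,ds.\tag{1.2}$$
For $\nu=\mu$ we denote it by $\mathcal R_j(t)$. The first coefficient is the formula of [1]:
$$\mathcal R_1(t)=\int_0^tR(t-s)\eta^2(s)\,ds,\qquad R(t)=\frac12\int D^2(A\circ\phi_t):HH^T\,d\mu.$$

### 1.3. The response at long times

For the longest times we use a nondegeneracy condition. Its requirements on $H$ hold whenever $HH^T>0$, and they can also hold when $H$ has rank one.

**(N)** We have $|\eta|\ge\eta_0>0$. At each equilibrium in $\Lambda$, the range of $H$ is not tangent to the stable manifold. At every other $x\in\Lambda$, the matrix $\int_0^1G_sG_s^T\,ds$ is invertible, where $G_s=D\phi_{1-s}(\phi_sx)H(\phi_sx)$.

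**Theorem.** *Assume (H) and (M), let $0<\theta<\kappa$, and put*
$$\mathcal E(t)=\delta\langle A\rangle(t)-\sum_{0<2j<\theta}\varepsilon^{2j}\mathcal R_j(t).$$
*The following hold for small $\varepsilon$, with constants independent of $t$, $\varepsilon$ and $\eta$. In (c) the constants may depend on $\eta_0$.*

*(a) The coefficients $\mathcal R_j(t)$ with $2j<\theta$ are bounded. For constant $\eta$ they converge exponentially as $t\to\infty$. If $\kappa>2$, then $|R(t)|\le Ce^{-ct}$.*

*(b) For all $t\ge0$, we have $|\mathcal E(t)|\le C(1+t)^C\varepsilon^\theta$.*

*(c) If (N) holds, then $|\mathcal E(t)|\le C\varepsilon^\theta$ for $0\le t\le e^{c/\varepsilon^2}$. For $t\ge\log^3(1/\varepsilon)$ in this range, the same bound holds when $X_0$ is any point of a fixed neighborhood of $\Lambda$.*

Some restriction on time in (c) is unavoidable under assumptions made only near $\Lambda$, because the noise may eventually carry the solution to another attractor.

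### 1.4. The layout of the paper

In Section 2 we shadow perturbed orbits by unperturbed ones, and estimate how often the equilibria obstruct this. Sections 3, 4 and 5 prove parts (b), (a) and (c), in that order. Section 6 treats the Lorenz equations, and Section 7 is a summary.

We borrow several ideas. Computing a response by shadowing along unstable curves goes back to Dolgopyat [10]. Growth estimates for measures on curves are standard in the theory of billiards [9]. Rescaling neighborhoods by $|f|$ is due to Liao [17].

## 2. Shadowing in the presence of equilibria

It suffices to consider a non-integer $\theta\in(1,\kappa)$. We fix one and put $k=\lceil\theta\rceil+5$. Since $\theta$ can be slightly increased, a loss of an arbitrarily small power of $\varepsilon$ is harmless.

### 2.1. Curves transversal to the flow

For small $U$, the bundle $E^s$ extends continuously and invariantly to $\overline U$ [4]. Let $\pi$ be the orthogonal projection onto $(E^s)^\perp$. Let $Q_x^t$ be the cocycle obtained by restricting $\pi D\phi_t(x)$ to $(E^s_x)^\perp$. By (H) and continuity, on $\overline U$ we have
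$$\|D\phi_t|_{E^s_x}\|\,\|(Q_x^t)^{-1}\|\le Ce^{-\lambda t},\qquad|\det Q_x^t|\ge ce^{\lambda t}.\tag{2.1}$$
Apply the discrete Duhamel formula to the $E^s$ component of $D\phi_nv$. The first inequality then gives
$$|v|\le b|\pi v|\quad\Longrightarrow\quad|D\phi_nv|\le C_0(1+be^{-\lambda n})|\pi D\phi_nv|.\tag{2.2}$$
We enlarge $C_0$ so that $|v|\le C_0|\pi v|$ on $E^{cu}$.

For $L\ge1$, we call $\gamma:[-2,2]\to U$ an *$L$-curve* if
$$\|\gamma\|_{C^k}\le L,\qquad|\gamma'\wedge f(\gamma)|\ge1/L,\qquad|v|\le2C_0|\pi v|\ \text{ on }\operatorname{span}(\gamma',f(\gamma)).$$
Fix a smooth probability density $\psi$ supported in $[-\frac12,\frac12]$ and positive on $[-\frac14,\frac14]$. Let $\nu_\gamma$ be the image of $\psi(p)\,dp$ under $\gamma$.

On $\Lambda$ we have $f\in E^{cu}$, since a nonzero $E^s$ component would grow without bound in backward time. Hence, near any point of $\Lambda$ other than an equilibrium, short parallel segments in a suitable direction are $L_0$-curves for some constant $L_0$. In particular, some smooth density $\Psi_0$ supported in $U$ is a mixture of measures $\nu_\gamma$ on $L_0$-curves.

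### 2.2. Shadowing with a shift of time

Let $T$ be a positive integer. Let $g_n^\varepsilon(x)$, for $0\le n<T$ and $|\varepsilon|\le1$, be smooth maps with $g_n^0=\phi_1$, and put
$$\Phi_n^\varepsilon=g_{n-1}^\varepsilon\circ\dots\circ g_0^\varepsilon.$$
Let $M\ge2$ bound $L$, $T$ and the $C^k$ norms of $g_n-\mathrm{id}$ in $(x,\varepsilon)$. The letter $P$ denotes a power $M^C$. Its exponent may change from line to line, and depends only on $f$, $U$, $A$ and $\theta$.

Fix an $L$-curve and $p\in[-1,1]$, and put $x_n=\phi_n\gamma(p)$. By (2.2), with $C_1=C_0(1+2C_0)$,
$$|v|\le C_1|\pi v|\quad\text{on }\Pi_n=\operatorname{span}\big(D\phi_n\gamma'(p),f(x_n)\big).$$
Thus $v_n=|\pi f(x_n)|$ is comparable to $|f(x_n)|$. Let $e_n$ be a unit normal to the invariant hyperplane $E^s_{x_n}\oplus\mathbb Rf(x_n)$. With consistent orientations,
$$e_n\cdot D\phi_{n-m}v=a_{m,n}\,e_m\cdot v,\qquad a_{m,n}=|\det Q^{n-m}_{x_m}|\,v_m/v_n.$$

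The scales on which we can shadow are
$$w_n=\min_{0\le m\le n}v_ma_{m,n},\qquad\rho=\rho(p)=\min_{n\le T}w_n.$$
For $m\le n$ they satisfy
$$w_n\le v_n,\qquad c\,\|D\phi_{n-m}|_{E^s_{x_m}}\|\le w_n/w_m\le a_{m,n}.\tag{2.3}$$
The upper bounds follow from the definition. For the lower bound, note that
$$w_n/w_m\ge\min_{m\le i\le n}(v_i/v_m)\,a_{i,n}.$$
The two factors are diagonal entries of triangular forms of $Q^{i-m}_{x_m}$ and $Q^{n-i}_{x_i}$. Each is therefore at least the smallest singular value of its matrix, and (2.1) applies. In particular, $w_n\le Cw_{n+1}$.

We now prove the following statement.

*There are functions $q$, $\tau_n$ and $z_n\in E^s_{x_n}\oplus\mathbb Re_n$ of $(u,\sigma)\in[-r,r]^2$, where $r=1/P$, which vanish at the origin and satisfy*
$$\Phi_n^{\rho\sigma}\gamma(p+q)=\phi_{\tau_n}(x_n+w_nz_n)\quad(0\le n\le T),\qquad e_T\cdot z_T=u.\tag{2.4}$$
*Moreover $\partial_uq\ne0$, and the derivatives of $q$, $\tau_n$, $z_n$ and $\log|\partial_uq|$ of orders $1,\dots,k-3$ are bounded by $P$.*

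Take $\tilde q=q/w_0$ and pairs $(s_n,z_n)$ as the unknowns, and set
$$\chi_n(s,z)=\phi_{sw_n/v_n}(x_n+w_nz),\qquad\tau_n=\sum_{m\le n}s_mw_m/v_m.$$
Then (2.4) is equivalent to
$$\begin{aligned}
w_0^{-1}\big[\chi_0(s_0,z_0)-\gamma(p+w_0\tilde q)\big]&=0,\\
w_{n+1}^{-1}\big[\chi_{n+1}(s_{n+1},z_{n+1})-\phi_{-\tau_n}g_n^{\rho\sigma}\phi_{\tau_n}(x_n+w_nz_n)\big]&=0,\\
e_T\cdot z_T-u&=0.
\end{aligned}\tag{2.5}$$

We use the maximum norm over $n$, and work in a ball of radius $c/M$. The maps $(\chi_n-x_n)/w_n$ have bounded derivatives. Indeed, a derivative in $z$ produces a factor $w_n$, while pure time derivatives of the flow are $O(v_n)$ at these points. Also,
$$\phi_{-\tau}g_n^{\rho\sigma}\phi_\tau=\phi_1+O(P\rho)\quad\text{in }C^{k-1}\text{ with respect to }(x,\tau,\sigma),$$
and $\rho\le w_{n+1}$. Hence the system (2.5) has derivatives bounded by $P$ up to order $k-1$.

At the origin, its linearization in the unknowns consists of
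$$s_0\frac{f(x_0)}{v_0}+z_0-\tilde q\gamma'(p),\qquad s_{n+1}\frac{f(x_{n+1})}{v_{n+1}}+z_{n+1}-\frac{w_n}{w_{n+1}}D\phi_1z_n,\qquad e_T\cdot z_T.$$
We invert it in four steps.

1. Solve for $e_n\cdot z_n$ backward from $n=T$. The multipliers $w_{n+1}/(a_{n,n+1}w_n)$ are at most 1.
2. Find $\tilde q$ from the first expression, using $|e_0\cdot\gamma'|\ge c/L$.
3. Find each $s_n$ by applying $\pi$.
4. Solve for the $E^s$ components forward. The propagators are bounded, by (2.3).

The inverse therefore has norm at most $P$. The contraction principle and implicit differentiation give the solution and the bounds on $q$, $\tau_n$ and $z_n$.

It remains to treat $\log|\partial_uq|$. Let $\mathcal D$ be the Jacobian matrix of (2.5) along the solution. Cramer's rule gives
$$\partial_u\tilde q=\pm\frac{\prod_{n=0}^T\det(w_n^{-1}D\chi_n)}{\det\mathcal D},$$
because deleting the last row and the column of $\tilde q$ leaves a block triangular matrix. The dimensions, derivatives and inverses of all these matrices are bounded by $P$. The identity $\partial\log|\det\mathcal D|=\operatorname{tr}(\mathcal D^{-1}\partial\mathcal D)$ completes the proof.

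After decreasing $r$, we may assume that $|q|\le\frac14$, that $|\partial_uq|$ varies by at most a factor of 2, and that
$$\tfrac12|f(x_n)|\le\big|f\big(\Phi_n^{\rho\sigma}\gamma(p+q)\big)\big|\le2|f(x_n)|.\tag{2.6}$$
Differentiating (2.4) at the origin gives
$$\partial_uq=\frac{w_T}{a_{0,T}\,e_0\cdot\gamma'},\qquad\Pi_T=\operatorname{span}\Big(\partial_uz_T,\frac{f(x_T)}{v_T}\Big),\qquad\Big|\partial_uz_T\wedge\frac{f(x_T)}{v_T}\Big|\ge1.\tag{2.7}$$
The construction also works for $T=0$.

### 2.3. Close approaches to the equilibria

The exponent $\kappa$ enters through the estimate
$$\int_{-1}^1\rho(p)^{-\theta}\,dp\le C(LT)^C.\tag{2.8}$$
No perturbation is involved, so in its proof we take $M=CLT$. By (2.1),
$$v_ma_{m,n}\ge cv_m^2e^{\lambda(n-m)},\tag{2.9}$$
which settles the case without equilibria.

Otherwise, fix a small $\delta>0$ and a small closed ball $V$ around each equilibrium $O$. Along orbit segments of length $j$ in $V$,
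$$\|Q^j\|\le Ce^{(\alpha+\delta)j},\qquad\|(Q^j)^{-1}\|\le Ce^{(\beta+\delta)j},\qquad|\det Q^j|\ge ce^{(\alpha-\beta-\delta)j}.$$
Let $\ell$ be a smooth defining function of the local stable manifold of $O$. Then $f\cdot D\ell=(\alpha+o(1))\ell$ near $O$. Since $D\ell(O)$ annihilates $E^s$, we may also assume that $\|D\ell|_{\Pi_n}\|\ge c$ whenever $x_n\in V$.

Put
$$d(p)=\min_{n\le T}|f(x_n)|,\qquad\kappa_1=1+\max_O\frac{\beta+\delta}\alpha,\qquad\kappa_2=\min_O\Big(\frac{\alpha-\delta}{\beta+\delta}+\frac{\alpha-\delta}{\alpha+\delta}\Big).$$
As $\delta\to0$, we have $\kappa_1\to1+1/\kappa$ and $\kappa_2\to\kappa+1$. We choose $\delta$ so that $\kappa_1\theta<\kappa_2$.

First we compare $w_n$ with the smallest speed along the orbit. If $x_m,\dots,x_{m+j}\in V$, then $a_{m,m+j}$ is bounded below by both
$$ce^{-(\beta+\delta)j}\qquad\text{and}\qquad cv_me^{(\alpha-\beta-\delta)j}.$$
Their geometric mean, with weight $(\beta+\delta)/\alpha$ on the second, is $cv_m^{(\beta+\delta)/\alpha}$. If $x_i$ is outside the balls, then $a_{i,n}\ge c$ by (2.9). Splitting an orbit at its first exit, we obtain
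$$w_n\ge c\min_{m\le n}|f(x_m)|^{\kappa_1}.\tag{2.10}$$

Next suppose that $|f(x_n)|<s$, with $s$ small. Let $[m,m+j]$ be the maximal run of nonnegative integer times around $n$ spent in a ball $V$, where possibly $j=\infty$. Then $|f(x_m)|\ge cL^{-2}$. The bounds on $Q$, applied to $\pi f$, give
$$e^{-(\beta+\delta)(n-m)}\le CL^2s,\qquad e^{-(\alpha+\delta)(m+j-n)}\le Cs.$$
Consequently $|\ell(x_m)|\le Ce^{-(\alpha-\delta)j}\le Ps^{\kappa_2}$. So $\{d<s\}$ is covered by $O(T)$ sets of the form
$$E=\{p\in[-1,1]:\ x_m\in V,\ |f(x_m)|\ge cL^{-2},\ |\ell(x_m)|\le Ps^{\kappa_2}\}.$$

For $p\in E$, use (2.4) with final time $m$ and $\sigma=0$, and consider
$$F(u)=\ell\big(x_m+w_mz_m(u,0)\big).$$
At $x_m$ we have $|f\cdot D\ell|/v_m\le Ps^{\kappa_2}$. If $s\le1/P$, then (2.7) and $\|D\ell|_{\Pi_m}\|\ge c$ force $|F'(0)|\ge w_m/P$. Since $|F''|\le Pw_m$, such a lower bound persists on an interval $|u|\le1/P$.

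Let $I_p$ be the image of this interval under $u\mapsto p+q(u,0)$. The time shift $\tau_m$ changes $\ell$ by a bounded factor, and $q$ has bounded distortion. Therefore
$$|E\cap I_p|\le Ps^{\kappa_2}w_m^{-1}|I_p|\le Ps^{\kappa_2}\int_{I_p\cap[-1,1]}d^{-\kappa_1}.$$
The last step uses (2.6), (2.10) and $|I_p\cap[-1,1]|\ge|I_p|/3$. Choosing a subcover of $E$ of multiplicity two, we obtain
$$|\{d<s\}|\le Ps^{\kappa_2}Z,\qquad Z=\int_{-1}^1d^{-\kappa_1}dp<\infty.$$
For $s\ge1/P$ this inequality is trivial, so it holds for all $s$.

Integrating it gives $Z\le2s^{-\kappa_1}+Ps^{\kappa_2-\kappa_1}Z$. Choose $s=1/P$ so that the last coefficient is at most $\frac12$. Then $Z\le P$, and hence $|\{d<s\}|\le Ps^{\kappa_2}$ for all $s$. Together with (2.10) and $\kappa_1\theta<\kappa_2$, this proves (2.8).

## 3. Response to an arbitrary stochastic perturbation

### 3.1. A change of the initial condition

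Let $\tilde\pi$ be a smooth field of rank two orthogonal projections with $\|\tilde\pi-\pi\|\le1/(2C_1)$. It is uniformly injective on the planes $\Pi_T$. Write $Y(p)=\phi_T\gamma(p)$, and consider the following two equations for $(h,t)$:
$$\tilde\pi(Y(p))\big[\phi_t\Phi_T^\varepsilon\gamma(h)-Y(p)\big]=0.\tag{3.1}$$
At $\varepsilon=0$ they have the nondegenerate solution $(p,0)$. Let $h_\varepsilon(p)$ be the first component of its unique continuation in $\varepsilon$ through nondegenerate solutions.

To estimate it, fix $p$ and use the coordinates (2.4). At a nearby point $p+q(u',0)$, substitute
$$\varepsilon=\rho\sigma,\qquad h=p+q(u,\sigma),\qquad t=\tau_T(u',0)-\tau_T(u,\sigma)+sw_T/v_T.$$
With $\tau'=\tau_T(u',0)$, the bracket in (3.1) becomes
$$\phi_{\tau'}\chi_T\big(s,z_T(u,\sigma)\big)-\phi_{\tau'}\chi_T\big(0,z_T(u',0)\big).$$
After division by $w_T$, the equations have derivatives bounded by $P$. By (2.7), their derivative in $(u,s)$ at the origin has inverse bounded by $P$. We thus obtain $u(u',\sigma)$ for $|u'|,|\sigma|\le r_1=1/P$, with derivatives bounded by $P$ and with $u(u',0)=u'$.

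It follows that, for $|\varepsilon|\le r_1\rho$, the map $h_\varepsilon$ is defined on the interval $J_p=p+q([-r_1,r_1],0)$. After decreasing $r_1$,
$$h_\varepsilon'=\frac{\partial_uq(u,\sigma)}{\partial_uq(u',0)}\,\frac{\partial u}{\partial u'}\in[\tfrac12,2].$$
Using the bounds on $\log|\partial_uq|$, we find, for $j\le\lceil\theta\rceil$,
$$|\partial_\varepsilon^jh_\varepsilon(p)|+|\partial_\varepsilon^jh'_\varepsilon(p)|+\big|\partial_\varepsilon^j\big[\Phi_T^\varepsilon\gamma(h_\varepsilon(p))\big]\big|\le P\rho(p)^{-j}.\tag{3.2}$$

Next we show that, *for a sufficiently small $r_2=1/P$, the map $h_\varepsilon$ is injective on*
$$\mathcal G_\varepsilon=\{p\in[-1,1]:|\varepsilon|\le r_2\rho(p)\}.$$

Suppose that $h_\varepsilon(p)=h_\varepsilon(\tilde p)$, and mark the quantities belonging to $\tilde p$ with tildes. We may assume $\tilde w_T\le w_T$. By (2.6), $\tilde v_T$ and $v_T$ are comparable.

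Apply the inverse function theorem to $(s,z)\mapsto[\phi_s(x_T+v_Tz)-x_T]/v_T$. It provides a function $\mathcal U$ on the ball of radius $cv_T$ around $x_T$ with
$$f\cdot D\mathcal U=0,\qquad|D\mathcal U|\le C/w_T,\qquad\mathcal U\big(\phi_s(x_T+w_Tz)\big)=e_T\cdot z$$
for small $s$ and $z$. Let $\varepsilon'$ run from $\varepsilon$ to 0, and follow the point
$$\tilde y=\Phi_T^{\varepsilon'}\gamma(h_{\varepsilon'}(\tilde p))=\phi_{\tilde\tau_T}(\tilde x_T+\tilde w_T\tilde z_T).$$
The total variations of $\tilde\tau_T$ and $\tilde z_T$ are at most $Pr_2$. Hence $\tilde y$ stays in the ball. Motion along $f$ does not change $\mathcal U$, and $\tilde w_T\le w_T$, so $|\mathcal U(\tilde y)|\le Pr_2<r_1$ throughout.

Consider the set of $\varepsilon'$ for which $h_{\varepsilon'}(\tilde p)=p+q(u,\varepsilon'/\rho)$ with some $|u|\le r_1$. It is closed and contains $\varepsilon$. It is also open, because necessarily $u=\mathcal U(\tilde y)$, and $q$ is strictly monotone in $u$. It therefore contains 0, which means that $\tilde p\in J_p$. Since $h_\varepsilon$ is increasing on $J_p$, we conclude that $\tilde p=p$.

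### 3.2. The expansion for one realization of the perturbation

By injectivity,
$$\int_{h_\varepsilon(\mathcal G_\varepsilon)}A(\Phi_T^\varepsilon\gamma)\,\psi\,dp=\int_{\mathcal G_\varepsilon}\Theta\,dp,\qquad\Theta=A\big(\Phi_T^\varepsilon\gamma(h_\varepsilon)\big)\,\psi(h_\varepsilon)\,h_\varepsilon'.\tag{3.3}$$
Replace $\Theta$ by its Taylor polynomial in $\varepsilon$ of degree $\lfloor\theta\rfloor$. On $\mathcal G_\varepsilon$, the error is at most $P(|\varepsilon|/\rho)^\theta$, by (3.2). Outside $\mathcal G_\varepsilon$, the polynomial itself obeys this bound. By (2.8), the integral (3.3) is thus a polynomial of degree $\lfloor\theta\rfloor$, up to an error $P|\varepsilon|^\theta$.

Apply this first with $A=1$. For all sufficiently small $\varepsilon$ we have $\mathcal G_\varepsilon=[-1,1]$, and its image contains the support of $\psi$. So the polynomial is identically 1. It follows that, for every $|\varepsilon|\le1$,
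$$\int_{\mathbb R\setminus h_\varepsilon(\mathcal G_\varepsilon)}\psi\,dp\le P|\varepsilon|^\theta.\tag{3.4}$$
This bounds the mass of the perturbed orbits that are not shadowed, without our having to follow them. For general $A$ we now obtain
$$\big|\nu_\gamma(A\circ\Phi_T^\varepsilon)-\mathcal P(\varepsilon)\big|\le P|\varepsilon|^\theta,\tag{3.5}$$
where $\mathcal P$ has degree at most $\lfloor\theta\rfloor$. It is necessarily the Taylor polynomial at $\varepsilon=0$.

### 3.3. Averaging over the noise and the invariant measure

Suppose now that the $g_n$ are independent random maps, and that every moment of $\|g_n-\mathrm{id}\|_{C^k}$ is bounded uniformly in $n$. The solution maps of (1.1) over $[n,n+1]$ have this property, uniformly in $\eta$. This is the standard moment estimate for stochastic flows [16, Chapter 4], with $\varepsilon$ treated as an extra coordinate.

Let $\mathcal T(\varepsilon,x)$ be the remainder of $\mathbb EA(\Phi_T^\varepsilon x)$ after its Taylor polynomial of degree $\lfloor\theta\rfloor$. Then
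$$|\nu_\gamma(\mathcal T)|\le C(LT)^C\varepsilon^\theta,\qquad|\mu(\mathcal T)|\le CT^C\varepsilon^\theta.\tag{3.6}$$
The first bound is the expectation of (3.5). For the second, insert $T_0$ unperturbed steps at the beginning, and average over the curves that make up $\Psi_0$. This gives
$$\Big|\int\mathcal T(\varepsilon,\phi_{T_0}x)\Psi_0(x)\,dx\Big|\le C(T+T_0)^C\varepsilon^\theta.$$
The chain rule and independence give $\|\mathcal T(\varepsilon,\cdot)\|_{C^1}\le Ce^{CT}$. Apply (M) with $T_0=\lceil C'(T+\log(1/\varepsilon))\rceil$ for a large $C'$, and absorb the logarithm by starting from a slightly larger $\theta$.

Together with (1.2), this proves part (b). Here and below, a non-integer $t$ is made an integer by moving the time origin back and setting $\eta=0$ on the added interval.

## 4. Decay of the response operators

Let $2j<\theta$, and let $\mathbf n=(n_1,\dots,n_j)$ with $0\le n_1\le\dots\le n_j<T$. Denote by $c_{\mathbf n}(\nu)$ the part of the integral (1.2), at $t=T$, in which $s_i\in[n_i,n_i+1)$ for all $i$. For $j=0$ this means $\nu(S_TA)$. We show that
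$$|c_{\mathbf n}(\nu_\gamma)-c_{\mathbf n}(\mu)|\le CL^Ce^{-cT},\qquad|c_{\mathbf n}(\mu)|\le Ce^{-c(T-n_1)}\quad(j\ge1).\tag{4.1}$$
For the second bound we may assume $n_1=0$, since $\mu$ is invariant.

We use an auxiliary perturbation that smooths densities. Put $\mathcal N=\{0,n_1,\dots,n_j\}$, and let $g_n^\varepsilon$ be the solution maps of (1.1). For $n\in\mathcal N$, define
$$\tilde g_n^\varepsilon(x)=g_n^{\varepsilon b_n}(x+\varepsilon b_*Z_n)+\varepsilon b_*Z_n',\qquad b_n\in[0,1],\quad b_*\in[\tfrac12,1],$$
with independent standard Gaussian vectors $Z_n$ and $Z_n'$. For other $n$, put $\tilde g_n^\varepsilon=\phi_1$.

The estimates (3.6) apply uniformly in $b$. For $\nu=\nu_\gamma$ or $\nu=\mu$, the Taylor polynomial is a polynomial $\mathcal P_\nu(\varepsilon b)$ in the amplitudes. By (1.2), the coefficient of $\prod_i(\varepsilon b_{n_i})^2$ in it is $c_{\mathbf n}(\nu)$.

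Some consecutive elements $n<n'$ of $\mathcal N\cup\{T\}$ satisfy $n'-n\ge T/(j+1)$. The law at time $n+1$ has a density of $C^3$ norm at most $C\varepsilon^{-N-3}$. By the moment bounds, its mass outside a fixed compact subset of $U$ is $O(T\varepsilon^\theta)$.

Let $B$ be the expected final value of $A$, as a function of the state at time $n'$. It has $C^1$ norm at most $C/\varepsilon$, and it depends on neither $\nu$ nor $b_0$. Cutting off the density and applying (M) between times $n+1$ and $n'$, we get
$$\mathcal P_\nu(\varepsilon b)=\mu(B)+O(\Delta),\qquad\Delta=(LT)^C\varepsilon^\theta+\varepsilon^{-N-4}e^{-cT},$$
with $L=1$ when $\nu=\mu$.

Thus the polynomials $\mathcal P_{\nu_\gamma}-\mathcal P_\mu$ and $\mathcal P_\mu-\mathcal P_\mu|_{b_0=0}$ are $O(\Delta)$ on a fixed box of values of $b$. Their coefficients as polynomials in $b$ are then $O(\Delta)$ as well. Hence both left-hand sides in (4.1) are $O(\varepsilon^{-2j}\Delta)$. They do not depend on $\varepsilon$, so we may choose $\varepsilon=e^{-c'T}$ with $c'$ small. This proves (4.1).

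Summing over $\mathbf n$ shows that $\mathcal R_j(t)$ is bounded. It also shows that, for integer $T$,
$$\text{the part of }\mathcal R_j(t)\text{ with }s_1<t-T\text{ is }O(e^{-cT}).\tag{4.2}$$
Since $\eta$ may be set to zero on an initial interval, this gives exponential convergence for constant $\eta$.

If $\kappa>2$, take $j=1$ and $n_1=0$. Let $\eta^2$ be the indicator of the set where $R(T-s)$ is positive, and then of the set where it is negative. We obtain $\int_{T-1}^T|R|\le Ce^{-cT}$. The same bound holds for $R'$, which is the response operator of $f\cdot DA$. Therefore $|R(t)|\le Ce^{-ct}$, and part (a) is proved.

## 5. Response at exponentially long times

We now assume (N). The exponential martingale inequality and Gronwall's lemma give, for $X_0\in U$,
$$\mathbb P(X_n\notin U\text{ for some }n\le T)\le CTe^{-c/\varepsilon^2}.\tag{5.1}$$

### 5.1. Recovery of regular curves

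The next statement is a Doeblin-type condition. It says that a fixed fraction of any ensemble returns to regular curves in logarithmic time.

*Let $U$ be small enough, and let $\delta>0$. There are $c>0$ and $n_*=O(\log(1/\varepsilon))$ with the following property for small $\varepsilon$. Let $F_0,\dots,F_{n_*}$ be bounded nonnegative functions with $F_n(x)=\mathbb E[F_{n+1}(X_{n+1})\mid X_n=x]$. Then*
$$\nu_\gamma(F_n)\ge1\ \text{ for all }n\text{ and all }\varepsilon^{-\delta}\text{-curves}\quad\Longrightarrow\quad F_0\ge c\ \text{ on }U.\tag{5.2}$$

**Leaving the equilibria.** On a small ball $V$ around an equilibrium, we have $|H^TD\ell|\ge c$ and $\ell\,f\cdot D\ell\ge\alpha\ell^2/2$. Choose $K$ so large that $b=\eta^2|H^TD\ell|^2/K$ is at most $\alpha/2$, and put $y=\ell^2/(K\varepsilon^2)$. The generator of (1.1), applied to $\log(\ell^2+K\varepsilon^2)$, is at least
$$\frac{\alpha y}{1+y}+b\,\frac{1-y}{(1+y)^2}-C\varepsilon\ \ge\ \frac b2-C\varepsilon\ \ge\ c.$$
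By Dynkin's formula, the mean exit time from $V$ is $O(\log(1/\varepsilon))$.

For one time unit after the exit, the process stays outside certain smaller balls $V'$, with probability tending to 1. So, with probability at least $\frac12$, it visits $U\setminus\bigcup V'$ at an integer time of order $\log(1/\varepsilon)$. By optional stopping, it suffices to bound $F_n$ from below on this set.

We renumber time so that the visit occurs at time $-1$, at a point $x$. The balls $V'$ do not depend on $U$. We choose $U$ so small that two properties hold uniformly in such $x$. First, the matrix in (N) has a bounded inverse. Second, a box of fixed size centered at $\phi_1x$ is foliated by parallel segments that are $L_0$-curves.

**Spreading over a ball.** Over the next time unit, let $\Gamma=\int\eta^2G_sG_s^T\,ds$. For $z\in\mathbb R^N$, add $\eta G_s^T\Gamma^{-1}z\,ds$ to $dW_s$, and write the resulting endpoint as $\phi_1x+\varepsilon\xi(z)$. Smooth dependence on $(\varepsilon,z)$ gives
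$$\xi(z)=\xi_0+z+O(\varepsilon)$$
in $C^1$ on bounded sets, in all moments. Here $\xi_0$ is Gaussian with covariance $\Gamma$.

Fix a large ball of values of $z$. With probability at least $\frac12$, the map $\xi$ sends it diffeomorphically onto a set containing $\{|\xi|\le2\}$, with Jacobian at most 2, and all the corresponding Girsanov densities are at least $c$. Integrating Girsanov's formula over $z$, we obtain
$$F_{-1}(x)\ge c\,\varepsilon^{-N}\int_{2\mathcal B}F_0,\tag{5.3}$$
where $\mathcal B$ and $2\mathcal B$ are the balls of radii $\varepsilon$ and $2\varepsilon$ around $\phi_1x$.

**Finding a time window away from the equilibria.** Apply (2.8) to the curves of $\Psi_0$, and (M) to a smooth cutoff of $\{|f|\le s\}$ at time $C\log(1/s)$. This gives
$$\mu(|f|\le s)\le Cs^{1/2}.$$

Let $\delta_1>0$ be small, and fix an integer $I\ge2(N+2)/\delta_1$. Put $T_i=\lceil C_2^i\log(1/\varepsilon)\rceil$ for $1\le i\le I$. The $i$-th *window* is the set of integers in $[T_i/2,T_i]$. Let $\zeta$ be a smooth cutoff equal to 1 on $\{|f|\le4\varepsilon^{\delta_1}\}$ and supported in $\{|f|\le8\varepsilon^{\delta_1}\}$. Let $\Psi\ge0$ be smooth, supported in $U$, and equal to 1 on the box.

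For $n_i$ in the $i$-th window, repeated use of (M), starting from the last factor, gives
$$\int\Psi\prod_{i\le I}\zeta\circ\phi_{n_i}\,dx\le C\mu(\zeta)^I+C\varepsilon^{N+2}\le C\varepsilon^{N+2}.$$
Indeed, the factors preceding the $i$-th have $C^3$ norm at most $C\varepsilon^{-3}e^{CT_{i-1}}$, where $T_0=0$. For large $C_2$, this is outweighed by $e^{-cT_i/2}$.

Now sum over the $n_i$. Outside a subset $E_*$ of the box, of volume at most $\varepsilon^{N+1}$, every unperturbed orbit has $|f|\ge4\varepsilon^{\delta_1}$ throughout some window.

**Constructing the curves.** Take $M=\varepsilon^{-\delta_1}$. With probability tending to 1, this bounds the norms of all the solution maps up to time $T_I$. Fix such a realization, and note that these maps send $U$ into itself. Fix also $\vartheta\in(1/\theta,1)$. The exponents in $P$ do not depend on $\delta_1$, so we may choose $\delta_1$ such that, for each $P$ below,
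$$P\varepsilon^{1-\vartheta}\to0,\qquad P\varepsilon^{\vartheta\theta-1}\to0,\qquad P\le\varepsilon^{-\delta}.$$

On each segment $\gamma$ of the box, let $h^{(i)}$ and $\rho_i$ be the objects of Section 3 for the final time $T_i$. Use (2.8), (3.4) and $(h^{(i)})'\le2$. They show that $h^{(i)}(\{\rho_i\ge\varepsilon^\vartheta\})$ covers $[-\frac14,\frac14]$ up to a set of length $P\varepsilon^{\vartheta\theta}=o(\varepsilon)$.

It follows that all but a fraction $o(1)$ of $\mathcal B$ is covered in this way for every $i$, and has its $h^{(I)}$-preimage outside $E_*$. Consider such a point. By (2.6), its perturbed orbit has $|f|\ge2\varepsilon^{\delta_1}$ throughout some window $i$. By (2.6) again, the unperturbed orbit of its $h^{(i)}$-preimage $p$ has $|f|\ge\varepsilon^{\delta_1}$ there.

Put $T=T_i$. Since also $v_m\ge\rho_i\ge\varepsilon$ for all $m\le T$, estimate (2.9) gives $w_T\ge c\varepsilon^{2\delta_1}$ when $C_2$ is large. In the coordinates (2.4) at $p$, our point has $\sigma\le\varepsilon^{1-\vartheta}$ and $|u|\le P\sigma$. For a sufficiently small $r_3=1/P$, consider
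$$\tilde\gamma(s)=\Phi_T^\varepsilon\gamma\big(p+q(r_3s,\sigma)\big),\qquad|s|\le2.$$

This curve lies in $U$, and $|\tilde\gamma'\wedge f|\ge cr_3w_Tv_T$. Its $C^k$ norm is at most $P$: the segment and the solution maps have bounded derivatives of every order, so here we may use Section 2.2 with $k+3$ in place of $k$. By (2.7), the plane spanned by $\tilde\gamma'$ and $f$ is within $P(r_3+\sigma)=o(1)$ of $\Pi_T$. By (2.2), $|v|\le\frac32C_0|\pi v|$ on $\Pi_T$. Hence $\tilde\gamma$ is an $\varepsilon^{-\delta}$-curve.

The interval $J=p+q([-r_3,r_3],\sigma)$ contains the parameter of our point. By (2.7), its length is $O(e^{-\lambda T})=o(\varepsilon)$, so $\gamma(J)\subset2\mathcal B$. Bounded distortion and the hypothesis in (5.2) give
$$\int_JF_{T_i}(\Phi_{T_i}^\varepsilon\gamma)\,dp\ge c|J|.$$
On each segment, choose disjoint intervals $J$ by Vitali's lemma. Integrating over the segments yields
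$$\sum_{i\le I}\int_{2\mathcal B}F_{T_i}\circ\Phi^\varepsilon_{T_i}\,dx\ge c\,\varepsilon^N.$$
The left side is nonnegative for every realization, and its expectation is $I\int_{2\mathcal B}F_0$. Together with (5.3), this proves (5.2).

### 5.2. Loss of memory of the initial condition

For $t\le\log^3(1/\varepsilon)$, part (c) follows from part (b). For larger $t$, put
$$u_n(x)=\mathbb E[A(X_t)\mid X_n=x],\qquad a=\mu(A)+\sum_{0<2j<\theta}\varepsilon^{2j}\mathcal R_j(t),\qquad D_n=\sup_U|u_n-a|.$$
Consider the integers $n$ with $\log^2(1/\varepsilon)\le t-n\le\log^3(1/\varepsilon)$. By (3.6), (4.1) and (4.2), every $\varepsilon^{-\delta}$-curve satisfies
$$|\nu_\gamma(u_n)-a|\le\Delta:=C\varepsilon^{\theta-C'\delta},$$
where $C'$ does not depend on $\delta$.

Take $n$ and $m=n+n_*$ in this range. If $D_m>\Delta$, apply (5.2) to the conditional expectations of each of the two functions
$$\frac{\big(D_m\pm(u_m-a)\big)^+}{D_m-\Delta}.$$
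Their integrals over $\varepsilon^{-\delta}$-curves are at least 1. Taking the positive part changes nothing on $U$. Using (5.1), we obtain
$$(D_n-\Delta)^+\le(1-c)(D_m-\Delta)^++Cn_*e^{-c/\varepsilon^2}.$$
If $D_m\le\Delta$, this inequality follows directly from (5.1).

We can iterate at least $c\log^2(1/\varepsilon)$ times within the range. This gives $D_n\le2\Delta$ for some $n$ in it, and so
$$|\mathbb EA(X_t)-a|\le2\Delta+C\,\mathbb P(X_n\notin U)\le C\varepsilon^{\theta-C'\delta}+Cte^{-c/\varepsilon^2}.$$
The estimate is uniform over initial points near $\Lambda$. Since $\delta$ is arbitrary, part (c) follows.

## 6. The Lorenz 63 model

We apply the theorem to
$$\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z.$$
This system has a singular hyperbolic attractor $\Lambda$ whose only equilibrium is the origin [22]. The attractor is the support of a unique physical measure $\mu$ [6]. Here $\alpha=(\sqrt{1201}-11)/2$ and $\beta=8/3$, so
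$$\kappa=\tfrac3{16}\big(\sqrt{1201}-11\big)=4.435\ldots$$

### 6.1. Convergence to equilibrium

We derive (M) from two published results.

The first is contained in [3, Theorem 2.1 and Section 4], which builds on [5]; see also [4]. There is a cross-section with $C^{1+}$ coordinates $(a,b)$, whose curves $a=\mathrm{const}$ are strong stable leaves. It carries a return time depending only on $a$, and $\mu$ is the image of the invariant measure of the corresponding suspension. Collapsing the leaves gives a semiflow $\bar\phi_t$ in the variables $(a,s)$, where $s$ is the time since the last return. Its invariant probability $\bar\mu$ has a positive Hölder density, and
$$\big|\bar\mu(v\cdot w\circ\bar\phi_t)-\bar\mu(v)\bar\mu(w)\big|\le Ce^{-ct}\|v\|\,\|w\|_\infty.\tag{6.1}$$
Here $\|v\|$ is the sum of the Hölder norms in $a$ of $v$, $\partial_sv$ and $\partial_s^2v$.

The second is a large deviation bound [2, 7]. For a continuous function, consider the points of $U$ whose time average over $[0,t]$ differs from the $\mu$-average by more than a fixed amount. Their volume decays exponentially in $t$.

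Suppose first that $\Psi$ is supported in a thin flow box $V$ over the cross-section. The projection of $\Psi\,dx$ along the leaves is $v\,d\bar\mu$, with $\|v\|\le C\|\Psi\|_{C^3}$. Fix $b_0$, and put $w(a,s)=B(\phi_{t+s}(a,b_0))$. Contraction of the leaves gives
$$B\circ\phi_{2t}=w\circ\bar\phi_t+O(e^{-ct}\|B\|_{C^1})\ \text{ on }V,\qquad\bar\mu(w)=\mu(B)+O(e^{-ct}\|B\|_{C^1}).$$
So (6.1) implies (M) for such $\Psi$.

For general $\Psi$, take a smooth $0\le\chi\le1$ supported in $V$ and equal to 1 on a ball centered on $\Lambda$. For a small fixed $\tau>0$, write
$$\Psi=\sum_{m<n}\Psi\,(\chi\circ\phi_{m\tau})\prod_{i<m}(1-\chi\circ\phi_{i\tau})+\Psi\prod_{i<n}(1-\chi\circ\phi_{i\tau}).$$
The last term is carried by orbits that avoid a smaller ball up to time $(n-1)\tau$. By the large deviation bound, its $L^1$ norm is at most $Ce^{-cn}\|\Psi\|_\infty$. At time $m\tau$, the $m$-th term has become a density supported in $V$, with $C^3$ norm at most $Ce^{Cn}\|\Psi\|_{C^3}$. Taking $n=\lceil c't\rceil$ with $c'$ small proves (M).

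### 6.2. Noise in a single variable

Let $H$ be a constant matrix whose range contains $(1,0,0)$. The left unstable eigenvector at the origin is $(28,\alpha+10,0)$, so the condition at the equilibrium in (N) holds.

Suppose that the matrix in (N) is singular at a point of $\Lambda$. Then the adjoint equation $\dot\xi=-Df^T\xi$ has a nonzero solution with $\xi_1=0$ on $[0,1]$. By analyticity, $\xi_1=0$ for all real times. Differentiating this identity twice gives
$$(28-z)\xi_2+y\xi_3=0,\qquad\big(28+\tfrac53z\big)\xi_2+\tfrac53y\,\xi_3=0.$$
The determinant $\frac23y(28-5z)$ must vanish identically. By analyticity, either $y\equiv0$ or $z\equiv28/5$ along an orbit that is bounded in both time directions.

If $y\equiv0$, then $\dot x=-10x$ and $\dot z=-\frac83z$, so the orbit is the origin. If $z\equiv28/5$, then $(x,y)$ solves a linear system of saddle type. Hence $x=y=0$, which contradicts $\dot z=0$. Thus (N) holds whenever $|\eta|\ge\eta_0$.

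### 6.3. The resulting response formula

We cut off $f$, $H$ and $A$ outside a large ball. By the estimate that gave (5.1), this changes the solution up to time $t$ with probability at most $C(1+t)e^{-c/\varepsilon^2}$. The Lyapunov function $x^2+y^2+(z-38)^2$ bounds all moments of the original solution, uniformly in time. By the Cauchy–Schwarz inequality, the cutoff is therefore negligible for every smooth $A$ of polynomial growth.

For such $A$, with $H$ as in Section 6.2 and $\eta_0\le|\eta|\le1$, the theorem gives
$$\sup_{0\le t\le e^{c/\varepsilon^2}}\Big|\delta\langle A\rangle(t)-\varepsilon^2\int_0^tR(t-s)\eta^2(s)\,ds-\varepsilon^4\mathcal R_2(t)\Big|\le C\varepsilon^{4.43},$$
with $|R(t)|\le Ce^{-ct}$ and $|\mathcal R_2(t)|\le C$. In particular, the formula of [1] has error $O(\varepsilon^4)$ over this whole time range.

## 7. Summary

We extended the fixed-time, leading order response formula of [1] to an expansion with a quantitative remainder, for singular hyperbolic attractors with exponential convergence to equilibrium. For arbitrary noise, the remainder grows at most polynomially in time. Under a controllability condition, it is uniform over exponentially long times. When $\kappa>2$, the response operator decays exponentially, although the tangent maps in its integrand grow exponentially. All the hypotheses hold for the classical Lorenz equations with noise in the first variable, where the expansion is valid through order $\varepsilon^4$.

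We have not shown that the exponent $\kappa$ is optimal. The theorem also does not cover the Lorenz 96 model used in [1], for which (H) is not known.

## References

1. R. V. Abramov, Leading order response of statistical averages of a dynamical system to small stochastic perturbations, arXiv:1604.00931.
2. V. Araújo, Large deviations bound for semiflows over a non-uniformly expanding base, *Bull. Braz. Math. Soc.* 38 (2007).
3. V. Araújo, I. Melbourne, Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor, *Ann. Henri Poincaré* 17 (2016).
4. V. Araújo, I. Melbourne, Existence and smoothness of the stable foliation for sectional hyperbolic attractors, *Bull. London Math. Soc.* 49 (2017).
5. V. Araújo, I. Melbourne, P. Varandas, Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps, *Comm. Math. Phys.* 340 (2015).
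6. V. Araújo, M. J. Pacifico, E. Pujals, M. Viana, Singular-hyperbolic attractors are chaotic, *Trans. Amer. Math. Soc.* 361 (2009).
7. V. Araújo, A. Souza, E. Trindade, Upper large deviations bound for singular-hyperbolic attracting sets, *J. Dynam. Differential Equations* 31 (2019).
8. V. Araújo, E. Trindade, Robust exponential mixing and convergence to equilibrium for singular-hyperbolic attracting sets, arXiv:2012.13183.
9. N. Chernov, D. Dolgopyat, Brownian Brownian motion I, *Mem. Amer. Math. Soc.* 198 (2009).
10. D. Dolgopyat, On differentiability of SRB states for partially hyperbolic systems, *Invent. Math.* 155 (2004).
11. A. Drouot, Pollicott–Ruelle resonances via kinetic Brownian motion, arXiv:1607.03841.
12. S. Dyatlov, M. Zworski, Stochastic stability of Pollicott–Ruelle resonances, *Nonlinearity* 28 (2015).
13. S. Galatolo, V. Lucarini, A mathematical framework for linear response theory for nonautonomous systems, arXiv:2603.19509.
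14. M. Gianfelice, S. Vaienti, Stochastic stability of the classical Lorenz flow under impulsive type forcing, arXiv:1806.04737.
15. Y. Kifer, *Random Perturbations of Dynamical Systems*, Birkhäuser, 1988.
16. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
17. S. Liao, On $(\eta,d)$-contractible orbits of vector fields, *Systems Sci. Math. Sci.* 2 (1989).
18. V. Lucarini, Stochastic perturbations to dynamical systems: a response theory approach, *J. Stat. Phys.* 146 (2012).
19. R. Metzger, C. A. Morales, Stochastic stability of sectional-Anosov flows, arXiv:1505.01761.
20. D. Ruelle, Differentiation of SRB states for hyperbolic flows, *Ergodic Theory Dynam. Systems* 28 (2008).
21. M. Santos Gutiérrez, V. Lucarini, On some aspects of the response to stochastic and deterministic forcings, arXiv:2205.08896.
22. W. Tucker, A rigorous ODE solver and Smale's 14th problem, *Found. Comput. Math.* 2 (2002).
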